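\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pd}{\mathcal{P}_2(\mathbb{R}^d)}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\extra}{\mathsf{E}_\alpha}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\med}{median}
\DeclareMathOperator{\Lip}{Lip}

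\title[Convergence rates for variational BDF2 schemes]{Sharp convergence rates for variational BDF2 schemes for Wasserstein gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of convergence of the extrapolated BDF2 scheme of Gallou\"et, Natale and Todeschi, with either the metric or the free-flow extrapolation, and of the BDF2 scheme of Matthes and Plazotta. For every energy that is semiconvex along generalized geodesics and every initial datum, the uniform error is comparable to the displacement during the first time step. This gives the optimal order one for data of finite slope, as Matthes and Plazotta had expected. If the exact flow has a Lipschitz velocity field and trajectories with three time derivatives, the order is two, with no assumption on the discrete solution. This covers smooth positive solutions of the Fokker-Planck equation and Barenblatt profiles, in both the Wasserstein and the $L^1$ distance. Finally, we show that with the viscosity extrapolation the scheme can converge to a wrong limit.
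\end{abstract}

\maketitle

\section{Introduction}

This paper is about the accuracy of two-step time discretizations of the equation
\begin{equation}\label{eq:model}
\partial_t\varrho-\mathrm{div}\Big(\varrho\,\nabla\frac{\delta\Ec}{\delta\rho}(\varrho)\Big)=0,\qquad \varrho(0)=\rho_0,
\end{equation}
posed for $t\in[0,T]$ on $\R^d$, or on a convex domain $\Omega$ with no-flux boundary conditions. The main examples are the Fokker-Planck and porous medium equations, whose energies are
\begin{equation}\label{eq:energies}
\Ec(\rho)=\int_\Omega \rho\log\rho+V\rho
\qquad\text{and}\qquad
\Ec(\rho)=\frac1{m-1}\int_\Omega\rho^m,\quad m>1 .
\end{equation}
Equation \eqref{eq:model} is the gradient flow of $\Ec$ for the quadratic Wasserstein distance $W$. Its standard discretization, due to Jordan, Kinderlehrer and Otto \cite{JKO}, iterates the JKO step
\[
J_s(\mu):=\argmin_{\rho\in\Pd}\ \frac{W^2(\rho,\mu)}{2s}+\Ec(\rho),
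\]
and has order one for semiconvex energies and data of finite slope \cite{AGS}.

Two variational versions of the Backward Differentiation Formula of order two (BDF2) have been proposed to improve on this accuracy \cite{MP,GNT}. Their analysis has so far given less than what is known for the JKO scheme: order $1/2$ in \cite{MP}, and convergence without a rate in \cite{GNT}. Here we prove that both have order one in general and order two on regular solutions.

\subsection{Description of the schemes and main results}
Let $\tau=T/N$ with $N\ge2$, and $t_n=n\tau$. Fix $\beta\in[0,1)$ and set
\[
\alpha:=1+\beta,\qquad h:=1-\beta .
\]
The BDF2 formula corresponds to $\beta=1/3$. Given $\rho_0$, $\rho_1$ and an extrapolation operator $\extra:\Pd\times\Pd\to\Pd$, the EVBDF2 scheme of Gallou\"et, Natale and Todeschi \cite{GNT} is
\begin{equation}\label{eq:ev}
\rho^\alpha_{n-1}=\extra(\rho_{n-2},\rho_{n-1}),\qquad \rho_n=J_{h\tau}(\rho^\alpha_{n-1}),\qquad n\ge2 .
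\end{equation}
The scheme of Matthes and Plazotta \cite{MP}, for which we always take $\beta=1/3$, is
\begin{equation}\label{eq:mp}
\rho_n=\argmin_{\rho\in\Pd}\ \frac{\alpha W^2(\rho,\rho_{n-1})-\beta W^2(\rho,\rho_{n-2})}{2h\tau}+\Ec(\rho),\qquad n\ge2 .
\end{equation}

Three extrapolations are studied in \cite{GNT}. The \emph{metric} extrapolation of $(\mu_0,\mu_1)$ is the minimizer of $\alpha W^2(\cdot,\mu_1)-\beta W^2(\cdot,\mu_0)$. A \emph{free-flow} extrapolation is the image of an optimal plan from $\mu_0$ to $\mu_1$ under $(x_0,x_1)\mapsto\alpha x_1-\beta x_0$. The \emph{viscosity} extrapolation is recalled in Section \ref{sec:visc}. The first two satisfy the following condition (Lemma \ref{lem:adm}), which is all that we use about them.

\begin{definition}[Admissible extrapolations]
The operator $\extra$ is admissible if, for all $\mu_0,\mu_1,\nu\in\Pd$,
\begin{equation}\label{eq:adm}
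W^2(\extra(\mu_0,\mu_1),\nu)\le\alpha W^2(\mu_1,\nu)-\beta W^2(\mu_0,\nu)+\alpha\beta W^2(\mu_0,\mu_1).
\end{equation}
\end{definition}

Throughout, $\Ec:\Pd\to(-\infty,+\infty]$ is proper, lower semicontinuous and $\lambda$-convex along generalized geodesics for some $\lambda\in\R$, and $\Lambda:=\max(-\lambda,0)$. A domain $\Omega$ is accounted for by setting $\Ec=+\infty$ outside $\mathcal P(\Omega)$. The datum $\rho_0$ lies in the closure of $D(\Ec)=\{\Ec<\infty\}$, and $\varrho$ is the gradient flow starting from $\rho_0$, in the sense of the Evolution Variational Inequality (EVI). These notions are recalled in Section \ref{sec:prelim}. As in \cite{GNT}, we set $\rho_\tau(t):=\rho_{n-1}$ for $t\in(t_{n-1},t_n]$.

Our first result identifies the uniform error up to a constant factor.

\begin{theorem}\label{th:first}
Let $(\rho_n)_n$ be given by \eqref{eq:ev}, with $\beta\in[0,1)$ and $\extra$ admissible, or by \eqref{eq:mp}. Let $\rho_1\in\Pd$ be arbitrary and set
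\[
e_\tau:=W(\rho_0,\varrho(\tau))+W(\rho_0,\rho_1).
\]
There are $c,C>0$, depending only on $\beta$, such that for $\Lambda\tau\le c$
\begin{equation}\label{eq:first}
\frac13\,e_\tau\le\sup_{0<t\le T}W(\rho_\tau(t),\varrho(t))\le Ce^{C\Lambda T}e_\tau .
\end{equation}
The upper bound also holds for $\max_{n\le N}W(\rho_n,\varrho(t_n))$. If $\rho_1=J_\tau(\rho_0)$, then $e_\tau\le CW(\rho_0,\varrho(\tau))$. In this case the error is $o(1)$ for every $\rho_0$, it is $o(\sqrt\tau)$ if $\Ec(\rho_0)<\infty$, and it is at most $Ce^{C\Lambda T}|\partial\Ec|(\rho_0)\,\tau$ if the slope $|\partial\Ec|(\rho_0)$ is finite.
\end{theorem}

For $\lambda\ge0$ the bound is uniform in $T$ and there is no restriction on $\tau$. Order one cannot be improved in this generality, even at the nodes $t_n$ (Example \ref{ex:kink}). To reach order two we need some regularity, but only of the exact flow. Let $\|\cdot\|$ be the norm of $L^2(\rho_0;\R^d)$.

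\begin{definition}[Regular flows]
A curve $\varrho:[0,T]\to\Pd$ is regular if:
\begin{enumerate}
\item[(R1)] there are functions $\psi_t\in C^1(\R^d)$, $t\in[0,T]$, such that $v_t:=\nabla\psi_t$ is $L(t)$-Lipschitz, for a nonincreasing function $L:[0,T]\to[0,\infty)$;
\item[(R2)] there is $X\in W^{3,1}(0,T;L^2(\rho_0;\R^d))$ such that $X_0=\Id$, $(X_t)_\#\rho_0=\varrho(t)$ and $X'_t=v_t\circ X_t$ for all $t$.
\end{enumerate}
The associated modulated energy is
\[
\Hc_t(\mu):=\Ec(\mu)-\Ec(\varrho(t))+\int\psi_t\,\ed(\mu-\varrho(t)).
\]
\end{definition}

Formally $\psi_t=-\frac{\delta\Ec}{\delta\rho}(\varrho(t))$. For the Fokker-Planck equation, $\Hc_t$ is the relative entropy with respect to $\varrho(t)$.

\begin{theorem}\label{th:second}
Let $\beta=1/3$, and let $(\rho_n)_n$ be given by \eqref{eq:ev} with $\extra$ admissible, or by \eqref{eq:mp}. Suppose that the gradient flow $\varrho$ is regular. There are universal constants $c,C>0$ such that, for $\tau(L(0)+\Lambda)\le c$,
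\begin{multline}\label{eq:second}
\max_{n\le N}W(\rho_n,\varrho(t_n))+\Big(\tau\sum_{n=2}^N|\Hc_{t_n}(\rho_n)|\Big)^{1/2}\\
\le Ce^{C\int_0^T(L(t)+\Lambda)\,\ed t}\Big(W(\rho_1,\varrho(\tau))+\tau^2\int_0^T\big(\|X'''_t\|+L(0)\|X''_t\|\big)\,\ed t\Big).
\end{multline}
If $\rho_1=J_\tau(\rho_0)$, then $W(\rho_1,\varrho(\tau))+(\tau|\Hc_\tau(\rho_1)|)^{1/2}\le C\tau^2\sup_t\|X''_t\|$.
\end{theorem}

The energy need not be continuous, and the geodesics between successive iterates need not be extendable.

\begin{corollary}\label{cor:pde}
Consider the schemes of Theorem \ref{th:second} with $\rho_1=J_\tau(\rho_0)$, in one of the following cases.
\begin{enumerate}
\item[(i)] $\Ec$ is the Fokker-Planck energy on a compact convex domain $\Omega$, with $V\in C^2(\R^d)$, and $\varrho$ is a positive solution of \eqref{eq:model} with no-flux boundary conditions such that $\log\varrho+V$ extends to a $C^3$ function on $[0,T]\times\R^d$.
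\item[(ii)] $\Ec$ is the porous medium energy with any $m>1$, and $\varrho(t)$ is a Barenblatt profile at time $t_*+t$, with $t_*>0$, supported in the closed convex set $\Omega\subseteq\R^d$ for $t\le T$.
\end{enumerate}
Then there is $K$ independent of $\tau$ such that, for all small $\tau$,
\[
\max_{n\le N}W(\rho_n,\varrho(t_n))+\Big(\tau\sum_{n=1}^N\|\rho_n-\varrho(t_n)\|_{L^1}^2\Big)^{1/2}\le K\tau^2 .
\]
\end{corollary}

Regularity for positive times only is not enough, even for the heat equation (Example \ref{ex:heat}). Admissibility cannot simply be dropped either: with the viscosity extrapolation, the scheme \eqref{eq:ev} may converge to a curve that is not the gradient flow (Proposition \ref{prop:visc}).

\subsection{Relation with previous works}
The two main theorems of \cite{GNT} are qualitative. Theorem 1.3 there gives convergence to the EVI flow for the metric extrapolation, with $\Omega$ compact, $\lambda\ge0$, $W^2(\rho_0,\rho_1)\le C\tau$ and $\Ec(\rho_1)\le\Ec(\rho_0)$. Its proof uses $\beta<1/2$ and $\Ec(\rho_0)<\infty$. Theorem \ref{th:first} removes these restrictions and gives the sharp rate. Theorem 1.2 of \cite{GNT} treats the Fokker-Planck equation with a Lipschitz potential, for a class of extrapolations with a parameter $\theta<1/2$. Our rates require a semiconvex potential, but Remark \ref{rem:theta} extends that theorem to all $\theta<1$. The summary table of \cite{GNT} leaves open the EVI convergence of the free-flow and viscosity extrapolations, and the second order accuracy of the free-flow and metric ones. These four questions are answered here. The structure of the metric extrapolation is studied further in \cite{GNT2}.

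Matthes and Plazotta \cite{MP} proved order $1/2$ for \eqref{eq:mp} in abstract metric spaces; see also \cite{Pl}. They gave an example of order one and stated that order one is likely to hold in general. Our proof of Theorem \ref{th:first} confirms this in their setting (Remark \ref{rem:metric}). For the implicit Euler scheme, the optimal estimates are in \cite{NSV} for Hilbert spaces and in \cite[Chapter 4]{AGS} for metric spaces. Other formally higher order schemes are proposed in \cite{LT,HEG}.

The closest result to Theorem \ref{th:second} is due to Chu and Jacobs \cite{CJ}. They introduce a Lagrangian trapezoidal scheme and prove order two when the lifted energy $X\mapsto\Ec(X_\#\rho_0)$ is $C^{1,1}$ on $L^2(\rho_0;\R^d)$ and $X$ is smooth in time. They also prove order one when the lift is differentiable and semiconvex. Both hypotheses exclude the energies \eqref{eq:energies}. To our knowledge, Corollary \ref{cor:pde} is the first proof of order two for a variational Wasserstein time discretization of these diffusion equations.

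Our proofs borrow several ideas. The discrete EVI is that of \cite{MP,GNT}, and the interpolation of squared distances in Section \ref{sec:first} comes from \cite[Chapter 4]{AGS}. The Lyapunov functional of Section \ref{sec:second} is a Wasserstein version of Dahlquist's $G$-norm \cite{Da}, modulated by the exact velocity in the spirit of \cite{Br}. Lemma \ref{lem:frame} is related to the known stability argument for Lipschitz optimal maps, see \cite{Gi}. Two steps appear to be new. For Theorem \ref{th:first}, we remove the negative BDF2 coefficient by summing the discrete EVI with geometric weights, after which the remainders telescope. For Theorem \ref{th:second}, we show that \eqref{eq:adm} is almost invariant under a change of frame that follows the exact flow.

\section{Preliminaries and notation}\label{sec:prelim}

We denote by $\Pd$ the probability measures with finite second moment. The convexity assumption on $\Ec$ means the following. For every base $\mu\in\Pd$ and all $\nu_0,\nu_1\in D(\Ec)$ there are random variables $Z,Z_0,Z_1$ with laws $\mu,\nu_0,\nu_1$, such that $(Z,Z_0)$ and $(Z,Z_1)$ are optimal couplings, and the law $\nu_s$ of $(1-s)Z_0+sZ_1$ satisfies
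\[
\Ec(\nu_s)\le(1-s)\Ec(\nu_0)+s\Ec(\nu_1)-\frac\lambda2s(1-s)\,\mathbb E|Z_0-Z_1|^2,\qquad s\in[0,1].
\]
As in \cite{GNT}, the base is arbitrary. The energies \eqref{eq:energies} have this property when $V$ is semiconvex \cite[Section 9.3]{AGS}. (For a base outside the domain, approximate it by bounded densities and use the stability of optimal plans and lower semicontinuity.)

We use the following facts from \cite[Theorems 4.0.4 and 11.2.1]{AGS} and \cite[Theorem 3.5]{MS}. There is a unique continuous curve $\varrho:[0,\infty)\to\Pd$ with $\varrho(0)=\rho_0$, locally Lipschitz and with values in $D(\Ec)$ for $t>0$, such that
\begin{equation}\label{eq:evi}
\frac{\ed}{\ed t}W^2(\varrho(t),\nu)\le2\big(\Ec(\nu)-\Ec(\varrho(t))\big)+\Lambda W^2(\varrho(t),\nu)
\end{equation}
for all $\nu\in D(\Ec)$ and a.e.\ $t>0$. Let $|\partial\Ec|(\mu):=\limsup_{\nu\to\mu}(\Ec(\mu)-\Ec(\nu))_+/W(\mu,\nu)$. Then $t\mapsto e^{-\Lambda t}|\partial\Ec|(\varrho(t))$ is nonincreasing, the metric speed of $\varrho$ equals $|\partial\Ec|(\varrho(t))$ a.e., and
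\[
\Ec(\varrho(s))-\Ec(\varrho(t))=\int_s^t|\partial\Ec|^2(\varrho(r))\,\ed r,\qquad 0\le s\le t.
\]
Take $\nu=\varrho(\tau)$ in \eqref{eq:evi}. For a.e.\ $t<\tau$ these facts give
\[
\frac{\ed}{\ed t}\Big(e^{-\Lambda t}W^2(\varrho(t),\varrho(\tau))\Big)\le-2(\tau-t)e^{-2\Lambda\tau}|\partial\Ec|^2(\varrho(\tau)).
\]
Integrating, we obtain
\begin{equation}\label{eq:smoothing}
\tau|\partial\Ec|(\varrho(\tau))\le e^{\Lambda\tau}W(\rho_0,\varrho(\tau)),\qquad
\max_{t\le\tau}W(\varrho(t),\varrho(\tau))\le e^{\Lambda\tau}W(\rho_0,\varrho(\tau)).
\end{equation}
Moreover, if $u:[0,T]\to D(\Ec)$ is an $S$-Lipschitz solution of \eqref{eq:evi}, then
\begin{equation}\label{eq:slope}
\Ec(u(t))\le\Ec(\nu)+SW(u(t),\nu)+\frac\Lambda2W^2(u(t),\nu),\qquad t\in[0,T],\ \nu\in D(\Ec).
\end{equation}
This follows from \eqref{eq:evi} for a.e.\ $t$, and for every $t$ by lower semicontinuity.

For $\Lambda s<1$, the functional defining $\rho=J_s(\mu)$ is $(1/s-\Lambda)$-convex along the above curves with base $\mu$. It therefore has a unique minimizer, and for all $\nu\in D(\Ec)$
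\begin{equation}\label{eq:J}
(1-\Lambda s)W^2(\rho,\nu)+2s\big(\Ec(\rho)-\Ec(\nu)\big)+W^2(\rho,\mu)-W^2(\nu,\mu)\le0;
\end{equation}
see the proof of \cite[Theorem 4.1.2]{AGS}. In the same way, the functional in \eqref{eq:mp} is $(1/(h\tau)-\Lambda)$-convex along the curves with base $\rho_{n-1}$ \cite[Section 3]{MP}, and its unique minimizer satisfies
\begin{multline}\label{eq:MP}
(1-\Lambda h\tau)W^2(\rho_n,\nu)+2h\tau\big(\Ec(\rho_n)-\Ec(\nu)\big)+\alpha\big[W^2(\rho_n,\rho_{n-1})-W^2(\nu,\rho_{n-1})\big]\\
-\beta\big[W^2(\rho_n,\rho_{n-2})-W^2(\nu,\rho_{n-2})\big]\le0 .
\end{multline}

We will also use that, by convexity of the square, for $x,y,z\ge0$ and $\theta\in[0,1)$,
\begin{equation}\label{eq:elem}
x\le z+\theta y\quad\Longrightarrow\quad z^2\ge(1-\theta)x^2-\theta(1-\theta)y^2 .
\end{equation}

\begin{lemma}\label{lem:adm}
The metric extrapolation and every free-flow extrapolation are admissible.
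\end{lemma}

\begin{proof}
Let $\mathcal F:=\alpha W^2(\cdot,\mu_1)-\beta W^2(\cdot,\mu_0)$. By \cite[Proposition 4.10]{GNT}, $\mathcal F$ has a unique minimizer $\mu_\alpha$, and $W^2(\mu_\alpha,\nu)+\mathcal F(\mu_\alpha)\le\mathcal F(\nu)$. The triangle and Young inequalities give $\mathcal F\ge-\alpha\beta W^2(\mu_0,\mu_1)$, and \eqref{eq:adm} follows.

For a free-flow extrapolation, let $(Z_0,Z_1)$ be the chosen optimal coupling. Glue to it a variable $Z$ of law $\nu$ that is optimally coupled with $Z_1$. Take expectations in
\[
|\alpha Z_1-\beta Z_0-Z|^2=\alpha|Z_1-Z|^2-\beta|Z_0-Z|^2+\alpha\beta|Z_1-Z_0|^2 .
\]
The left-hand side is at least $W^2(\extra(\mu_0,\mu_1),\nu)$, and $\mathbb E|Z_0-Z|^2\ge W^2(\mu_0,\nu)$. The other two terms are optimal costs.
\end{proof}

\section{The error estimate for general EVI flows}\label{sec:first}

In this section we prove Theorem \ref{th:first}. Constants $C$ depend only on $\beta$, and $\Lambda\tau\le c\le1/4$. We write
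\[
\Ec_n:=\Ec(\rho_n),\qquad b_n:=W(\rho_n,\rho_{n-1}),\qquad \Delta_n(\nu):=W^2(\rho_n,\nu)-W^2(\rho_{n-1},\nu).
\]
The energy $\Ec_n$ is finite for $n\ge2$. We never use $\Ec_0$ or $\Ec_1$ in the estimates for the schemes.

\subsection{Discrete EVI and energy balance}

\begin{lemma}\label{lem:devi}
For both schemes there are numbers $G_n\ge0$, $n\ge2$, such that, with $R_n:=\alpha\beta b_{n-1}^2-G_n^2$ and for all $\nu\in D(\Ec)$,
\begin{gather}
\Delta_n(\nu)-\beta\Delta_{n-1}(\nu)\le2h\tau\big(\Ec(\nu)-\Ec_n\big)+R_n+\Lambda\tau W^2(\rho_n,\nu),\label{eq:devi}\\
G_n^2\ge hb_n^2-\beta hb_{n-1}^2,\qquad R_n\le2\beta b_{n-1}^2-hb_n^2 .\label{eq:G}
\end{gather}
For the scheme \eqref{eq:ev} and $n\ge3$ we also have
\begin{equation}\label{eq:reverse}
\tau(\Ec_{n-1}-\Ec_n)\le G_{n-1}b_n/h+\Lambda\tau b_n^2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:ev}, let $G_n:=W(\rho_n,\rho^\alpha_{n-1})$. Adding \eqref{eq:J} and \eqref{eq:adm} gives \eqref{eq:devi}. The choice $\nu=\mu_1$ in \eqref{eq:adm} gives $W(\rho^\alpha_{n-1},\rho_{n-1})\le\beta b_{n-1}$, so $b_n\le G_n+\beta b_{n-1}$. To get \eqref{eq:reverse}, write \eqref{eq:J} at step $n-1$ with $\nu=\rho_n$, and use $W(\rho_n,\rho^\alpha_{n-2})\le G_{n-1}+b_n$.

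For \eqref{eq:mp}, let $G_n^2:=\alpha\beta b_{n-1}^2+\alpha b_n^2-\beta W^2(\rho_n,\rho_{n-2})$, so that \eqref{eq:MP} gives \eqref{eq:devi}. The triangle inequality shows that this number is at least $(b_n-\beta b_{n-1})^2$. Hence again $b_n\le G_n+\beta b_{n-1}$.

In both cases \eqref{eq:G} follows from \eqref{eq:elem} and $\alpha\beta+\beta h=2\beta$.
\end{proof}

\begin{lemma}\label{lem:balance}
For $n\ge3$,
\[
Q_n:=\sum_{k=3}^nR_k+(1-3\beta)\tau(\Ec_2-\Ec_n)\le C(b_2^2+G_2^2)+C\Lambda\tau\sum_{k=3}^nb_k^2 .
\]
\end{lemma}

\begin{proof}
We have $Q_n=\sum_{k=3}^nq_k$ with $q_k:=R_k+(1-3\beta)\tau(\Ec_{k-1}-\Ec_k)$.

Suppose $\beta\ge1/3$, and let $\kappa:=(3\beta-1)/(2h)\ge0$. Inequality \eqref{eq:devi} with $\nu=\rho_{k-1}$, together with \eqref{eq:G}, gives
\[
2h\tau(\Ec_{k-1}-\Ec_k)\ge(1+h)b_k^2-\beta b_{k-1}^2-\Lambda\tau b_k^2 .
\]
Using \eqref{eq:G} again, and $h+\kappa(1+h)=\beta(2+\kappa)$, we get
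\[
q_k\le\beta(2+\kappa)(b_{k-1}^2-b_k^2)+\kappa\Lambda\tau b_k^2 .
\]

Suppose $\beta<1/3$, so that the scheme is \eqref{eq:ev}, and let $\kappa:=(1-3\beta)/(2h^2)\in(0,1/2]$. By \eqref{eq:reverse} and Young's inequality,
\[
q_k\le\kappa(G_{k-1}^2-G_k^2)+\alpha\beta b_{k-1}^2-(1-\kappa)G_k^2+\kappa h^2b_k^2+\Lambda\tau b_k^2 .
\]
We bound $(1-\kappa)G_k^2$ from below by \eqref{eq:G}. Since $(1-\kappa)h-\kappa h^2=\beta(2-\kappa h)$, this gives
\[
q_k\le\kappa(G_{k-1}^2-G_k^2)+\beta(2-\kappa h)(b_{k-1}^2-b_k^2)+\Lambda\tau b_k^2 .
\]
In both cases the sum telescopes.
\end{proof}

\subsection{Comparison with a Lipschitz flow}

\begin{proposition}\label{prop:compare}
Let $u:[0,T]\to D(\Ec)$ be an $S$-Lipschitz solution of \eqref{eq:evi}. Set $a_n:=W(\rho_n,u(t_n))$ and $\delta:=a_0+a_1+\tau S$. Then $\max_{n\le N}a_n\le Ce^{C\Lambda T}\delta$.
\end{proposition}

\begin{proof}
Adding a constant to $\Ec$, we may assume $\Ec(u(0))=0$. Let $M_n:=\max(\delta,a_0,\dots,a_n)$. Note that $b_1\le\delta$ and $b_n\le3M_n$.

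\emph{Step 1: the first iterate.} Let $\xi:=W(\rho_2,u(0))$. Inequality \eqref{eq:devi} with $n=2$ and $\nu=u(0)$ gives
\[
(1-\Lambda\tau)\xi^2+G_2^2+2h\tau\Ec_2\le C\delta^2 .
\]
By \eqref{eq:slope}, $-2h\tau\Ec_2\le2\delta\xi+\Lambda\tau\xi^2$. Therefore $\xi+G_2\le C\delta$, and
\begin{equation}\label{eq:start}
a_2+b_2+G_2\le C\delta,\qquad R_2\le C\delta^2,\qquad\tau\Ec_2\le C\delta^2 .
\end{equation}

\emph{Step 2: a one-step inequality.} Define $P_1:=0$ and $P_n:=\beta P_{n-1}+R_n-2h\tau\Ec_n$ for $n\ge2$. Iterating \eqref{eq:devi} with a fixed $\nu$, we find
\[
\Delta_n(\nu)\le\beta^{n-1}\Delta_1(\nu)+2\tau(1-\beta^{n-1})\Ec(\nu)+P_n+\Lambda\tau\sum_{k=2}^n\beta^{n-k}W^2(\rho_k,\nu).
\]
Take $\nu=u(t)$ with $t\in[t_{n-1},t_n]$. The triangle inequality gives $\Delta_1(\nu)\le Cn\delta^2$ and $W(\rho_k,\nu)\le(n-k+2)M_n$. Inequality \eqref{eq:slope} at time $0$ gives $-\tau\Ec(\nu)\le Cn^2\delta^2$. Hence, for $n\ge2$,
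\begin{equation}\label{eq:onestep}
\Delta_n(u(t))\le2\tau\Ec(u(t))+P_n+Cr_n,\qquad r_n:=n^2\beta^{n-1}\delta^2+\Lambda\tau M_n^2 .
\end{equation}

\emph{Step 3: interpolation in time.} Let $k\ge3$. For $t\in[t_{k-1},t_k]$ set $\ell:=(t-t_{k-1})/\tau$ and
\[
f(t):=(1-\ell)W^2(\rho_{k-1},u(t))+\ell W^2(\rho_k,u(t)).
\]
This function is Lipschitz and bounded by $4M_k^2$. By \eqref{eq:evi}, for a.e.\ $t$,
\[
f'(t)\le\frac{\Delta_k(u(t))}\tau+2\big[(1-\ell)\Ec_{k-1}+\ell\Ec_k-\Ec(u(t))\big]+\Lambda f(t).
\]
When we insert \eqref{eq:onestep}, the terms $\Ec(u(t))$ cancel. Integrating, we get
\[
a_k^2-a_{k-1}^2\le\tau(\Ec_{k-1}+\Ec_k)+P_k+Cr_k .
\]
The definition of $P_k$ gives $h\sum_{k=3}^nP_k=\sum_{k=3}^n(R_k-2h\tau\Ec_k)+\beta(P_2-P_n)$. So, for $n\ge3$,
\begin{equation}\label{eq:summed}
h(a_n^2-a_2^2)\le h\tau(\Ec_2-\Ec_n)+\sum_{k=3}^nR_k+\beta P_2-\beta P_n+C\sum_{k=3}^nr_k .
\end{equation}

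\emph{Step 4: the boundary term.} We use \eqref{eq:onestep} at $t=t_n$, then \eqref{eq:slope} with $\nu=\rho_n$, and finally $W(\rho_{n-1},u(t_n))\le a_{n-1}+\delta$. This yields
\[
-P_n\le2\tau\Ec_n+2\delta a_n+(a_{n-1}+\delta)^2-a_n^2+Cr_n .
\]
We substitute this and $P_2=R_2-2h\tau\Ec_2$ in \eqref{eq:summed}. The energy terms add up to $(1-3\beta)\tau(\Ec_2-\Ec_n)+2\beta^2\tau\Ec_2$. As $h+\beta=1$, we obtain
\[
a_n^2\le ha_2^2+\beta(a_{n-1}+\delta)^2+2\beta\delta a_n+Q_n+\beta R_2+2\beta^2\tau\Ec_2+C\sum_{k=3}^nr_k .
\]
By Lemma \ref{lem:balance}, \eqref{eq:start} and the summability of $k^2\beta^{k-1}$,
\[
a_n^2\le\beta M_n^2+C\delta M_n+C\Lambda\tau\sum_{k\le n}M_k^2 .
\]
The right-hand side is nondecreasing in $n$. For $C$ large it also bounds $\delta^2,a_0^2,a_1^2,a_2^2$, so it bounds $M_n^2$. Since $\beta<1$, Young's inequality gives $M_n^2\le C\delta^2+C\Lambda\tau\sum_{k\le n}M_k^2$. For $c$ small, the discrete Gr\"onwall lemma concludes the proof.
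\end{proof}

\begin{proof}[Proof of Theorem \ref{th:first}]
Let $\omega:=W(\rho_0,\varrho(\tau))$. By \eqref{eq:smoothing}, the curve $u(t):=\varrho(t+\tau)$ is $S$-Lipschitz on $[0,T]$ with $\tau S=e^{\Lambda(T+\tau)}\omega$. Thus $\delta\le Ce^{\Lambda T}e_\tau$, and Proposition \ref{prop:compare} gives
\[
W(\rho_n,\varrho(t_{n+1}))\le Ce^{C\Lambda T}e_\tau,\qquad 0\le n\le N .
\]
For $t\in[t_n,t_{n+1}]$ we have $W(\varrho(t),\varrho(t_{n+1}))\le\tau S$; for $n=0$ this is the second bound in \eqref{eq:smoothing}. Both upper bounds follow.

Taking $t=\tau$ and $t\downarrow\tau$ shows that the supremum in \eqref{eq:first} is at least $\omega$ and at least $W(\rho_1,\varrho(\tau))$. The lower bound follows, because $e_\tau\le2\omega+W(\rho_1,\varrho(\tau))$.

Now let $\rho_1=J_\tau(\rho_0)$ and $\xi:=W(\rho_1,\varrho(\tau))$. Apply \eqref{eq:J} with $\nu=\varrho(\tau)$, and \eqref{eq:slope} to the restriction of $u$ to $[0,\tau]$. This gives $(1-2\Lambda\tau)\xi^2\le\omega^2+C\omega\xi$, so $e_\tau\le C\omega$. Finally, $\omega\to0$ as $\tau\to0$, and the facts recalled in Section \ref{sec:prelim} give
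\[
\omega^2\le\tau\big(\Ec(\rho_0)-\Ec(\varrho(\tau))\big),\qquad\omega\le\tau e^{\Lambda\tau}|\partial\Ec|(\rho_0).\qedhere
\]
\end{proof}

\begin{remark}[Metric spaces and bounded domains]\label{rem:metric}
For the scheme \eqref{eq:mp}, the proof uses only the triangle inequality, \eqref{eq:MP}, and properties of EVI flows that hold in every metric space \cite[Theorem 3.5]{MS}. In the abstract setting of \cite{MP}, with both starting values in $D(\Ec)$, the flow exists by the main theorem of that paper, and \eqref{eq:MP} follows from its convexity hypothesis (E3). So \eqref{eq:first} holds there. In particular the order is one if the datum has finite slope and the starting values are $O(\tau)$ apart.

For \eqref{eq:ev} with $\rho_0,\rho_1\in\mathcal P(\Omega)$, we used \eqref{eq:adm} only for $\nu\in\mathcal P(\Omega)$. Hence Theorem \ref{th:first} also covers the variants of \cite[Section 4.4]{GNT}, in which the metric extrapolation is computed in $\mathcal P(\Omega)$, or an admissible extrapolation is projected on $\Omega$.
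\end{remark}

\begin{remark}[Lipschitz potentials]\label{rem:theta}
In \cite[Theorem 1.2]{GNT}, $\Omega$ is compact, $\Ec=\Uc+\int V\ed\rho$ with $\Uc$ the entropy and $V$ only Lipschitz, and $W(\rho^\alpha_{n-1},\rho_{n-1})\le\theta b_{n-1}$. The hypothesis $\theta<1/2$ serves only to obtain $\sum_nb_n^2\le C\tau$ from $b_1^2\le C\tau$ and $\Ec_1\le\Ec_0<\infty$. This bound, and hence the theorem, holds for all $\theta<1$.

To see this, join $\rho_n$ to $\rho_{n-1}$ by a generalized geodesic with base $\rho^\alpha_{n-1}$ along which $\Uc$ is convex. Let $D:=(\mathbb E|Z_0-Z_1|^2)^{1/2}$ and $G:=W(\rho_n,\rho^\alpha_{n-1})$, so that $b_n\le D\le G+\theta b_{n-1}$. The minimality of $\rho_n$ along this curve gives
\[
D^2+G^2-\theta^2b_{n-1}^2\le2h\tau\big(\Uc(\rho_{n-1})-\Uc(\rho_n)+\Lip(V)D\big).
\]
By \eqref{eq:elem}, the left-hand side is at least $(2-\theta)D^2-\theta b_{n-1}^2$. Young's inequality then yields
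\[
b_n^2-\theta b_{n-1}^2\le2h\tau\big(\Uc(\rho_{n-1})-\Uc(\rho_n)\big)+\frac{\tau^2\Lip(V)^2}{1-\theta}.
\]
It remains to sum over $n$, since $\Uc$ is bounded below on $\mathcal P(\Omega)$.
\end{remark}

\section{Second order accuracy for regular flows}\label{sec:second}

In this section $\beta=1/3$, so that $h=2\beta$. All constants are universal, and $O(A)$ denotes a quantity whose absolute value, or norm in $L^2(\rho_0;\R^d)$, is at most $CA$.

Successive iterates are at distance of order $\tau$, so an error term such as $\tau b_n^2$ would be too large for our purpose. We therefore measure the steps of the scheme in a frame that moves with the exact flow.

\subsection{A change of frame}
Let $\varepsilon\ge0$ be small. We call $F:\R^d\to\R^d$ an \emph{$\varepsilon$-map} if $F-\Id$ is $O(\varepsilon)$-Lipschitz. Such a map is a bijection. Inverses and compositions of $\varepsilon$-maps are $\varepsilon$-maps, and we only perform a bounded number of these operations. Clearly
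\begin{equation}\label{eq:iso}
W(F_\#\mu,F_\#\nu)=(1+O(\varepsilon))W(\mu,\nu).
\end{equation}
Let $Y,Y'\in L^2(\rho_0;\R^d)$ have laws $y,y'$, and let $F,F'$ be $\varepsilon$-maps such that $F(Y)=Y'+O(\eta)$ and $F'(Y)=Y'+O(\eta)$. Then, for every $\mu\in\Pd$,
\begin{align}
W(F_\#\mu,y')&=(1+O(\varepsilon))W(\mu,y)+O(\eta),\label{eq:move}\\
W(F_\#\mu,F'_\#\mu)&=O\big(\varepsilon W(\mu,y)+\eta\big).\label{eq:twomaps}
\end{align}
The first relation follows from \eqref{eq:iso}. For the second, $F-F'$ is $O(\varepsilon)$-Lipschitz, so $\|F-F'\|_{L^2(\mu)}\le\|F-F'\|_{L^2(y)}+C\varepsilon W(\mu,y)$.

Given $\varphi\in C^1(\R^d)$ with $O(\varepsilon)$-Lipschitz gradient, and $|r|\le1$, we set
\begin{equation}\label{eq:maps}
\begin{gathered}
\Ts^r:=\Id+r\nabla\varphi,\qquad H^r:=2\varphi+r|\nabla\varphi|^2,\\
A:=\Ts^{1/2}\circ(\Ts^{-1/2})^{-1},\qquad B:=\Ts^{1/2+\beta}\circ(\Ts^{1/2})^{-1}.
\end{gathered}
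\end{equation}
Here $r$ is an index, not a power. The map $A$ is one step of the implicit midpoint rule for the field $\nabla\varphi$, and $B$ continues this step along straight lines for a time $\beta$.

\begin{lemma}\label{lem:frame}
For $|r|,|s|\le1$ and all $\mu,\nu\in\Pd$,
\[
W^2(\Ts^r_\#\mu,\Ts^s_\#\nu)=(r-s)\Big(\int H^r\ed\mu-\int H^s\ed\nu\Big)+(1+O(\varepsilon))W^2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
Let $w:=\nabla\varphi$ and $p,q\in\R^d$. Both $(p-q)\cdot w(p)$ and $(p-q)\cdot w(q)$ are equal to $\varphi(p)-\varphi(q)+O(\varepsilon|p-q|^2)$. Moreover
\[
|rw(p)-sw(q)|^2=r(r-s)|w(p)|^2-s(r-s)|w(q)|^2+rs|w(p)-w(q)|^2 .
\]
Expanding the square, we get
\[
|\Ts^r(p)-\Ts^s(q)|^2=(r-s)\big(H^r(p)-H^s(q)\big)+(1+O(\varepsilon))|p-q|^2 .
\]
The map $\Ts^r\times\Ts^s$ induces a bijection between the couplings of $(\mu,\nu)$ and those of $(\Ts^r_\#\mu,\Ts^s_\#\nu)$. The functions $H^r,H^s$ have at most quadratic growth, and their integrals do not depend on the coupling. It remains to minimize over couplings.
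\end{proof}

The error in Lemma \ref{lem:frame} is relative to $W^2(\mu,\nu)$, and the other terms are linear in the measures. These linear terms cancel exactly in \eqref{eq:adm}, and produce the modulated energy in \eqref{eq:J}.

\begin{lemma}[Extrapolation step]\label{lem:extra}
Let $\extra$ be admissible, $\mu_0,\mu_1,\nu\in\Pd$, and $\tb:=W(\mu_1,A_\#\mu_0)$. Then
\[
W^2(\extra(\mu_0,\mu_1),B_\#\nu)\le\alpha W^2(\mu_1,\nu)-\beta W^2(A_\#\mu_0,\nu)+\alpha\beta\tb^2+C\varepsilon\big(W^2(\mu_1,\nu)+\tb^2\big).
\]
\end{lemma}

\begin{proof}
Write $\mu_0=\Ts^{-1/2}_\#\mu_0'$, $\mu_1=\Ts^{1/2}_\#\mu_1'$ and $\nu=\Ts^{1/2}_\#\nu'$. Then $A_\#\mu_0=\Ts^{1/2}_\#\mu_0'$ and $B_\#\nu=\Ts^{1/2+\beta}_\#\nu'$. We apply \eqref{eq:adm} with the test measure $B_\#\nu$, and expand its right-hand side by Lemma \ref{lem:frame}. With
\[
I_0:=\int H^{-1/2}\ed\mu_0',\qquad I_1:=\int H^{1/2}\ed\mu_1',\qquad I:=\int H^{1/2+\beta}\ed\nu',
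\]
the linear terms add up to
\[
-\alpha\beta(I_1-I)+\alpha\beta(I_0-I)+\alpha\beta(I_1-I_0)=0 .
\]
What remains is $\alpha W^2(\mu_1',\nu')-\beta W^2(\mu_0',\nu')+\alpha\beta W^2(\mu_0',\mu_1')$, with a factor $1+O(\varepsilon)$ on each term. We conclude by \eqref{eq:iso} for $\Ts^{1/2}$, and by $W(A_\#\mu_0,\nu)\le\tb+W(\mu_1,\nu)$.
\end{proof}

\begin{lemma}[JKO step]\label{lem:jko}
Let $\varrho$ be regular, $t\in(0,T]$ and $s(L(t)+\Lambda)\le\varepsilon$. Set $y:=\varrho(t)$, $K:=(\Id-sv_t)^{-1}$ and $\rho:=J_s(\mu)$. Then
\[
(1-C\varepsilon)\big(W^2(\rho,y)+W^2(\rho,K_\#\mu)\big)+2s\Hc_t(\rho)\le(1+C\varepsilon)W^2(y,K_\#\mu).
\]
\end{lemma}

\begin{proof}
Take $\varphi=s\psi_t$, so that $\mu=(\Id-\nabla\varphi)_\#(K_\#\mu)$. Lemma \ref{lem:frame} with the indices $0$ and $-1$ gives
\[
W^2(\rho,\mu)-W^2(y,\mu)=2s\int\psi_t\,\ed(\rho-y)+(1+O(\varepsilon))W^2(\rho,K_\#\mu)-(1+O(\varepsilon))W^2(y,K_\#\mu).
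\]
Insert this in \eqref{eq:J} with $\nu=y$.
\end{proof}

\subsection{Properties of regular flows}

\begin{lemma}\label{lem:H}
Let $\varrho$ be a regular curve with $\varrho(t)\in D(\Ec)$ for $t>0$.
\begin{enumerate}
\item[(a)] If $\varrho$ is the gradient flow, then $\Hc_t(\mu)\ge-\frac12(L(t)+\Lambda)W^2(\mu,\varrho(t))$ for all $t>0$ and $\mu\in D(\Ec)$.
\item[(b)] If $\Hc_t\ge0$ for all $t>0$, then $\varrho$ is the gradient flow.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t>0$ and $\mu\in D(\Ec)$, and let $a:=W(\mu,\varrho(t))$. On an extension of the probability space $(\R^d,\rho_0)$, take $Z$ of law $\mu$ optimally coupled with $X_t$. Set $p:=\mathbb E[(X_t-Z)\cdot v_t(X_t)]$. By (R1) and (R2),
\[
\Big|p+\int\psi_t\,\ed(\mu-\varrho(t))\Big|\le\frac{L(t)}2a^2,\qquad
W^2(\varrho(t+s),\mu)\le a^2+2sp+o(s)\quad\text{as }s\to0 .
\]
For (a), integrate \eqref{eq:evi} on $[t+s,t]$ with $s<0$, use that the energy is nonincreasing, and let $s\uparrow0$. This gives $p\le\Ec(\mu)-\Ec(\varrho(t))+\Lambda a^2/2$, and (a) follows. For (b), let $s\downarrow0$. The upper right derivative of $W^2(\varrho(\cdot),\mu)$ at $t$ is at most $2p\le2(\Ec(\mu)-\Ec(\varrho(t)))+L(0)a^2$. So both $\varrho$ and the gradient flow solve \eqref{eq:evi} with the constant $\max(\Lambda,L(0))$, and they coincide by uniqueness.
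\end{proof}

Let $Y_n:=X_{t_n}$ and $y_n:=\varrho(t_n)$. For $n\ge1$, let $A_n,B_n$ be the maps \eqref{eq:maps} for $\varphi=\tau\psi_{t_n-\tau/2}$. For $n\ge2$, let $A'_n$ be the map $A$ for $\varphi=2\tau\psi_{t_{n-1}}$, let $K_n:=(\Id-h\tau v_{t_n})^{-1}$, and set
\[
\varepsilon_n:=\tau\big(L(t_{n-2})+\Lambda\big),\qquad
\eta_n:=\tau^2\int_{t_{n-2}}^{t_n}\big(\|X'''_t\|+L(0)\|X''_t\|\big)\,\ed t .
\]
Since $L$ is nonincreasing, $A_{n-1}$, $A_n$, $A'_n$, $B_{n-1}$ and $K_n$ are $\varepsilon_n$-maps.

\begin{lemma}[Consistency]\label{lem:cons}
For $n\ge2$ we have $A_{n-1}(Y_{n-2})=Y_{n-1}+O(\eta_n)$, and each of
\[
A_n(Y_{n-1}),\qquad A'_n(Y_{n-2}),\qquad K_n\circ B_{n-1}(Y_{n-1})
\]
is equal to $Y_n+O(\eta_n)$. Moreover
\begin{equation}\label{eq:bdf}
Y_n-h\tau v_{t_n}(Y_n)=\alpha Y_{n-1}-\beta Y_{n-2}+O(\eta_n).
\end{equation}
\end{lemma}

\begin{proof}
We have $v_{t_n}(Y_n)=X'_{t_n}$, and the BDF2 formula is exact on polynomials of degree two. So \eqref{eq:bdf} follows from Taylor's formula with integral remainder.

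Let $(i,j)$ be one of $(n-2,n-1)$, $(n-1,n)$, $(n-2,n)$. Set $\bar t:=(t_i+t_j)/2$, $\bar Y:=(Y_i+Y_j)/2$ and $\varphi:=(t_j-t_i)\psi_{\bar t}$. Taylor's formula gives
\[
\|Y_j-Y_i-(t_j-t_i)X'_{\bar t}\|\le C\tau^2\int_{t_i}^{t_j}\|X'''_t\|\,\ed t,\qquad
\|\bar Y-X_{\bar t}\|\le C\tau\int_{t_i}^{t_j}\|X''_t\|\,\ed t .
\]
As $X'_{\bar t}=v_{\bar t}(X_{\bar t})$ and $v_{\bar t}$ is $L(0)$-Lipschitz, we deduce $\Ts^r(\bar Y)=\bar Y+r(Y_j-Y_i)+O(\eta_n)$. The maps $\Ts^r$ and their inverses are uniformly Lipschitz, so
\[
A(Y_i)=Y_j+O(\eta_n),\qquad B(Y_j)=\alpha Y_j-\beta Y_i+O(\eta_n).
\]
The claim on $K_n\circ B_{n-1}$ follows from the last relation and \eqref{eq:bdf}.
\end{proof}

\subsection{The error estimate}
We measure the error in position and the error in velocity by
\[
a_n:=W(\rho_n,y_n),\qquad\tb_n:=W(\rho_n,(A_n)_\#\rho_{n-1}),
\]
so that $a_0=0$. For $n\ge1$ let $\Hc_n:=\Hc_{t_n}(\rho_n)$ and
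\[
\Phi_n:=a_n^2-\beta a_{n-1}^2+h\tb_n^2,\qquad M_n^2:=\max_{1\le k\le n}(a_k^2+h\tb_k^2).
\]

\begin{proposition}\label{prop:lyap}
For both schemes and $2\le n\le N$,
\begin{equation}\label{eq:lyap}
\Phi_n+2h\tau\Hc_n\le\Phi_{n-1}+C\zeta_n,\qquad\zeta_n:=\varepsilon_nM_n^2+\eta_nM_n+\eta_n^2 .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $n$ from $\varepsilon_n$, $\eta_n$, $\zeta_n$ and $M_n$. By \eqref{eq:move} and Lemma \ref{lem:cons}, the three numbers
\begin{equation}\label{eq:three}
W^2((A_{n-1})_\#\rho_{n-2},y_{n-1}),\qquad W^2((A'_n)_\#\rho_{n-2},y_n),\qquad W^2((A_n)_\#\rho_{n-1},y_n)
\end{equation}
are equal to $a_{n-2}^2$, $a_{n-2}^2$ and $a_{n-1}^2$ respectively, up to $O(\zeta)$.

\emph{The scheme \eqref{eq:ev}.} Let $\sigma:=(K_n)_\#\rho^\alpha_{n-1}$ and $G:=W(\rho_n,\sigma)$. We apply Lemma \ref{lem:extra} twice to the pair $(\rho_{n-2},\rho_{n-1})$, with the maps $A_{n-1},B_{n-1}$.

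The choice $\nu=y_{n-1}$, together with \eqref{eq:three}, gives
\[
W^2(\rho^\alpha_{n-1},(B_{n-1})_\#y_{n-1})\le\alpha a_{n-1}^2-\beta a_{n-2}^2+\alpha\beta\tb_{n-1}^2+C\zeta .
\]
We push both measures forward by $K_n$. By \eqref{eq:iso} and Lemma \ref{lem:cons},
\begin{equation}\label{eq:pos}
W^2(\sigma,y_n)\le\alpha a_{n-1}^2-\beta a_{n-2}^2+\alpha\beta\tb_{n-1}^2+C\zeta .
\end{equation}

The choice $\nu=\rho_{n-1}$ gives $W(\rho^\alpha_{n-1},(B_{n-1})_\#\rho_{n-1})\le(\beta+C\varepsilon)\tb_{n-1}$, because $\alpha\beta-\beta=\beta^2$. By \eqref{eq:iso}, \eqref{eq:twomaps} and Lemma \ref{lem:cons},
\begin{align*}
\tb_n&\le G+W\big(\sigma,(K_n\circ B_{n-1})_\#\rho_{n-1}\big)+W\big((K_n\circ B_{n-1})_\#\rho_{n-1},(A_n)_\#\rho_{n-1}\big)\\
&\le G+\beta\tb_{n-1}+C(\varepsilon M+\eta).
\end{align*}
We apply \eqref{eq:elem} with $x=(\tb_n-C(\varepsilon M+\eta))_+$ and find
\begin{equation}\label{eq:vel}
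G^2\ge h\tb_n^2-\beta h\tb_{n-1}^2-C\zeta .
\end{equation}

Finally, Lemma \ref{lem:jko} with $s=h\tau$ reads
\[
(1-C\varepsilon)(a_n^2+G^2)+2h\tau\Hc_n\le(1+C\varepsilon)W^2(\sigma,y_n).
\]
Inserting \eqref{eq:pos} and \eqref{eq:vel}, we obtain
\[
a_n^2+h\tb_n^2+2h\tau\Hc_n\le\alpha a_{n-1}^2-\beta a_{n-2}^2+(\alpha\beta+\beta h)\tb_{n-1}^2+C\zeta .
\]
This is \eqref{eq:lyap}, since $\alpha\beta+\beta h=2\beta=h$.

\emph{The scheme \eqref{eq:mp}.} For $\varphi$ as in \eqref{eq:maps}, let $f:=H^{1/2}\circ(\Ts^{1/2})^{-1}$. Then $f(x)=\min_p\{2\varphi(p)+2|x-p|^2\}$, with minimizer $p=(\Ts^{1/2})^{-1}(x)$. Hence $f\in C^1$ and $\nabla f=2(\Id-A^{-1})$. Lemma \ref{lem:frame} with the indices $\pm1/2$, and \eqref{eq:iso}, give for every $\mu$
\[
W^2(\rho_n,\mu)-W^2(y_n,\mu)=\int f\,\ed(\rho_n-y_n)+(1+O(\varepsilon))W^2(\rho_n,A_\#\mu)-(1+O(\varepsilon))W^2(y_n,A_\#\mu).
\]
We use this in \eqref{eq:MP} with $\nu=y_n$, once with $(\mu,A)=(\rho_{n-1},A_n)$ and once with $(\mu,A)=(\rho_{n-2},A'_n)$. Call $f_1,f_2$ the corresponding functions, and set $g:=\alpha f_1-\beta f_2-2h\tau\psi_{t_n}$. The gradient of $g$ is $O(\varepsilon)$-Lipschitz, and by Lemma \ref{lem:cons}
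\[
\tfrac12\nabla g(Y_n)=\alpha(Y_n-Y_{n-1})-\beta(Y_n-Y_{n-2})-h\tau v_{t_n}(Y_n)+O(\eta)=O(\eta).
\]
A Taylor expansion along an optimal plan gives $\int g\,\ed(\rho_n-y_n)=O(\eta a_n+\varepsilon a_n^2)$. Next, comparing $A'_n$ with $A_n\circ A_{n-1}$ by \eqref{eq:twomaps}, we get
\[
W(\rho_n,(A'_n)_\#\rho_{n-2})\le\tb_n+\tb_{n-1}+C(\varepsilon M+\eta).
\]
With \eqref{eq:three}, inequality \eqref{eq:MP} therefore becomes
\[
a_n^2-\alpha a_{n-1}^2+\beta a_{n-2}^2+\alpha\tb_n^2-\beta(\tb_n+\tb_{n-1})^2+2h\tau\Hc_n\le C\zeta .
\]
Since $\alpha\tb_n^2-\beta(\tb_n+\tb_{n-1})^2\ge h\tb_n^2-2\beta\tb_{n-1}^2$, we again obtain \eqref{eq:lyap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
By Lemma \ref{lem:H}(a), $\tau|\Hc_n|\le\tau\Hc_n+\varepsilon_nM_n^2$. So \eqref{eq:lyap} also holds with $|\Hc_n|$ in place of $\Hc_n$. Let $\eta:=\sum_{k=2}^N\eta_k$. Summing, and using $\Phi_1=M_1^2$, we get
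\begin{equation}\label{eq:final}
a_n^2+h\tb_n^2+2h\tau\sum_{k=2}^n|\Hc_k|\le\beta M_n^2+M_1^2+C\sum_{k=2}^n\varepsilon_kM_k^2+C\eta M_n+C\eta^2 .
\end{equation}
The right-hand side is nondecreasing in $n$, so it bounds $M_n^2$. As $\beta<1$,
\[
M_n^2\le C(M_1^2+\eta^2)+C\sum_{k=2}^n\varepsilon_kM_k^2 .
\]
We have $\varepsilon_k\le c$ and $\sum_k\varepsilon_k\le c+\int_0^T(L+\Lambda)\,\ed t$. Moreover $M_1\le C(a_1+\eta)$, because $\tb_1\le a_1+W(y_1,(A_1)_\#y_0)\le a_1+C\eta_2$. The discrete Gr\"onwall lemma now bounds $M_N$ by the right-hand side of \eqref{eq:second}. Going back to \eqref{eq:final} gives the bound on $\tau\sum_k|\Hc_k|$.

If $\rho_1=J_\tau(\rho_0)$, we use Lemma \ref{lem:jko} with $s=t=\tau$. Taylor's formula gives $Y_1-\tau v_\tau(Y_1)=Y_0+O(\tau^2\sup_t\|X''_t\|)$, so $W(y_1,K_\#\rho_0)\le C\tau^2\sup_t\|X''_t\|$. The last claim follows from Lemmas \ref{lem:jko} and \ref{lem:H}(a).
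\end{proof}

\subsection{The Fokker-Planck and porous medium equations}

\begin{proof}[Proof of Corollary \ref{cor:pde}]
It suffices to check that $\varrho$ is regular and that
\begin{equation}\label{eq:pinsker}
\|\mu-\varrho(t)\|_{L^1}^2\le K_0\Hc_t(\mu),\qquad\mu\in D(\Ec),\ t\in[0,T],
\end{equation}
for some $K_0$. Indeed, $\varrho$ is then the gradient flow by Lemma \ref{lem:H}(b), and Theorem \ref{th:second} applies.

(i) Let $\psi$ be a $C^3$ extension of $-(\log\varrho+V)$ with compact support, and let $X$ be the flow of $\nabla\psi$. Then $X$ has three bounded time derivatives. By the no-flux condition, $\varrho$ extended by zero solves the continuity equation in $\R^d$ with the Lipschitz velocity $\nabla\psi$. Hence $\varrho(t)=(X_t)_\#\rho_0$ \cite[Proposition 8.1.8]{AGS}. Finally $\Hc_t(\mu)=\int\mu\log(\mu/\varrho(t))$, and \eqref{eq:pinsker} is Pinsker's inequality.

(ii) Let $F(r):=r^m/(m-1)$, $\kappa:=1/(d(m-1)+2)$ and $s:=t_*+t$. Up to a translation, the profile is defined by $F'(\varrho(t))=(-\psi_t)_+$, where
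\[
\psi_t(x)=\frac{\kappa|x|^2}{2s}-k_0\,s^{2\kappa-1}
\]
and $k_0>0$ fixes the mass. Conditions (R1) and (R2) hold with $L(t)=\kappa/s$ and $X_t(x)=(s/t_*)^\kappa x$. Write $y=\varrho(t)$. Then $\Hc_t(\mu)$ is the integral of $F(\mu)-F(y)+\psi_t(\mu-y)$. This integrand is nonnegative where $y=0$, since $\psi_t\ge0$ there. Where $y>0$ it equals
\[
F(\mu)-F(y)-F'(y)(\mu-y)\ge c_m\,y^{m-2}(y-\mu)_+^2 ,
\]
for some $c_m>0$. To see this for $\mu<y$, write the left-hand side as $\int_\mu^y(r-\mu)F''(r)\,\ed r$ and keep only $r\ge(\mu+y)/2$. By the Cauchy-Schwarz inequality,
\[
\|\mu-y\|_{L^1}^2=4\Big(\int(y-\mu)_+\Big)^2\le\frac4{c_m}\,\Hc_t(\mu)\int_{\{y>0\}}y^{2-m}.
\]
The last integral is bounded uniformly in $t\in[0,T]$, because $y^{m-1}$ vanishes linearly at the boundary of its support and $(2-m)/(m-1)>-1$.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

In this section $d=1$. Suppose that $\mu_0$ and $\mu_1$ are joined by a geodesic on $[0,1]$ that extends, as a minimizing geodesic, to a measure $\nu$ at time $\alpha$. Then the right-hand side of \eqref{eq:adm} vanishes for this $\nu$, so $\extra(\mu_0,\mu_1)=\nu$ for every admissible $\extra$.

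\subsection{Loss of second order accuracy}
An example in which BDF2 has only order one was given in \cite{MP}. The following one can be computed by hand.

\begin{example}[Order one is optimal]\label{ex:kink}
Let $\Ec(\rho)=\int x_+\,\ed\rho$ and $\rho_0=\delta_1$, which has slope one. The flow is $\varrho(t)=\delta_{(1-t)_+}$. It satisfies (R1), but its trajectory has a corner. Take $\beta>0$, $\tau=1/k$ with $k\in\mathbb N$, and $\rho_1=\varrho(\tau)$. Both schemes give $\rho_n=\delta_{x_n}$, where $x_n$ is obtained from $\alpha x_{n-1}-\beta x_{n-2}$ by a proximal step of size $h\tau$ for the function $x_+$. Thus $x_n=1-t_n$ for $n\le k$, and $x_n=-\tau(\beta+\dots+\beta^{n-k})$ for $n>k$. So $W(\rho_n,\varrho(t_n))\ge\beta\tau$ whenever $t_n>1$.
\end{example}

\begin{example}[Initial layers are not forgotten]\label{ex:heat}
Let $\Ec$ be the entropy on $\R$ and $\rho_0=\delta_0$. The flow $\varrho(t)$ is the centered Gaussian of variance $2t$, and is regular on every compact subinterval of $(0,\infty)$. Consider \eqref{eq:ev} with $\beta=1/3$, $\extra$ admissible and $\rho_1=J_\tau(\rho_0)$.

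Among measures of given second moment, the centered Gaussian minimizes both the entropy and the distance to another centered Gaussian. Hence $\rho_n$ is a centered Gaussian. Its standard deviation is $\sqrt\tau s_n$, where $s_0=0$, $s_1=1$ and
\[
s_n(s_n-\hat s_n)=h,\qquad\hat s_n:=\alpha s_{n-1}-\beta s_{n-2}.
\]
The sequence $(s_n)$ is increasing. With $d_n:=s_n-s_{n-1}$ we have
\begin{align*}
2h=s_n^2-\hat s_n^2+(s_n-\hat s_n)^2&=s_n^2-\alpha s_{n-1}^2+\beta s_{n-2}^2-\alpha\beta d_{n-1}^2+(d_n-\beta d_{n-1})^2\\
&\ge(s_n^2-\beta s_{n-1}^2+hd_n^2)-(s_{n-1}^2-\beta s_{n-2}^2+hd_{n-1}^2),
\end{align*}
by \eqref{eq:elem}. Summing gives $s_n^2-s_{n-1}^2/3\le(4n+1)/3$, and by induction $s_n^2\le2n-1/2$ for $n\ge1$. Therefore
\[
W(\rho_n,\varrho(t_n))=\sqrt{2t_n}-\sqrt\tau s_n\ge\frac{\tau}{4\sqrt{2t_n}} .
\]
The order at a fixed positive time is at most one.
\end{example}

\subsection{The viscosity extrapolation}\label{sec:visc}
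Let $u$ be a Brenier potential from $\mu_0$ to $\mu_1$ such that $u-|\cdot|^2/2$ is Lipschitz. The viscosity extrapolation \cite[Section 4.2]{GNT} is the image of $\mu_0$ under the gradient of the convex envelope of $\alpha u-\beta|\cdot|^2/2$. It was observed in \cite{GNT} that it depends on the values of $u$ outside the support of $\mu_0$. The failure below has a different cause. The supports are intervals and the envelope acts only in their interior, but it moves a shock at a speed that ignores the mass carried by the shock.

Let $Q_\rho$ be the quantile function of $\rho$. Let $g=-1$ on $(0,3/4)$ and $g=1$ on $(3/4,1)$, and define
\[
\Ec(\rho):=\int_0^1g(p)\,Q_\rho(p)\,\ed p .
\]
This is the maximum of $\mathbb E[\xi Z]$ over all couplings of $Z\sim\rho$ and $\xi\sim\frac34\delta_{-1}+\frac14\delta_1$. So $\Ec$ is Lipschitz, and by the gluing lemma it is convex along the interpolation induced by any coupling. For $0\le t<1$ and $0\le z\le1-t$, let
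\[
\mu_{t,z}:=\tfrac14\,\ed x|_{[t-1,1-t]}+\tfrac{1+t}2\,\delta_z .
\]

\begin{proposition}\label{prop:visc}
Let $T=1/2$, $\rho_0=\mu_{0,0}$ and $\beta\in(0,1)$. The gradient flow of $\Ec$ is $\varrho(t)=\mu_{t,z(t)}$ with $z(t)=1-(1+t)^{-1}$. Consider \eqref{eq:ev} with $\rho_1=\varrho(\tau)$ and the viscosity extrapolation, where $u-|\cdot|^2/2$ is extended affinely outside the support. As $\tau\to0$, the discrete solution converges to $\mu_{t,\tilde z(t)}$ with $\tilde z(t)=1-(1+t)^{-(1-\beta)}$. This differs from $\varrho(t)$ for every $t\in(0,T]$.
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{eq:jkoex}
J_s(\mu_{t,z})=\mu_{t+s,z'},\qquad 1-z'=(1-z)\frac{1+t}{1+t+s},
\end{equation}
provided $z'\le1-t-s$. Let $Q,Q'$ be the quantile functions of $\mu_{t,z}$ and $\mu_{t+s,z'}$. We must show that $Q'$ is the $L^2$ projection of $Q-sg$ on the cone of nondecreasing functions. We have $Q(p)=\min(z,4p-1+t)$ for $p<3/4$ and $Q(p)=\max(z,4p-3-t)$ for $p>3/4$, and similarly for $Q'$. Since $z\le z'\le z+s$, the function $D:=Q-sg-Q'$ is nonnegative on $(0,3/4)$, nonpositive on $(3/4,1)$, and zero where $Q'\ne z'$. Its integral is $\frac12\big((1+t)z+s-(1+t+s)z'\big)=0$. So $\int DQ'=0$, and $\int DR=\int D\,(R-R(3/4))\le0$ for every nondecreasing $R\in L^2(0,1)$. This proves \eqref{eq:jkoex}.

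By \eqref{eq:jkoex}, the JKO iterates from $\rho_0$ are $\mu_{t_n,z(t_n)}$ for every time step. They converge to the gradient flow, which is therefore as stated.

Next let $|z_1-z_0|\le\tau$. The monotone map from $\mu_{t-\tau,z_0}$ to $\mu_{t,z_1}$ is $u'(x)=\med\{x-\tau,z_1,x+\tau\}$. The function $\alpha u(x)-\beta x^2/2-z_1x$ is even in $\xi=x-z_1$. Its derivative is $-\beta\xi$ for $0<\xi<\tau$ and $\xi-\alpha\tau$ for $\xi>\tau$. Hence the convex envelope of $\alpha u-\beta x^2/2$ is $C^1$, with derivative $\med\{x-\alpha\tau,z_1,x+\alpha\tau\}$. As long as $z_1\le1-t-\beta\tau$, we get
\[
\extra(\mu_{t-\tau,z_0},\mu_{t,z_1})=\mu_{t+\beta\tau,z_1}.
\]
The atom does not move during the extrapolation. With \eqref{eq:jkoex} we find by induction that $\rho_n=\mu_{t_n,z_n}$, where $z_0=0$, $z_1=z(\tau)$ and
\[
1-z_n=(1-z_{n-1})\Big(1-\frac{h\tau}{1+t_n}\Big),\qquad n\ge2 .
\]
The side conditions hold at every step, because $0\le z_n-z_{n-1}\le\tau$ and $z_n\le z(t_n)\le1/3$, while $1-t_n\ge1/2$. Taking logarithms, we see that $1-z_n\to(1+t)^{-h}$ as $\tau\to0$ and $t_n\to t$.
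\end{proof}

All the measures in this proof are supported in $[-1,1]$. Thus \cite[Theorem 1.3]{GNT} does not extend to the viscosity extrapolation.

\section{Conclusion}

With an admissible extrapolation, the EVBDF2 scheme has the same worst-case order as the JKO scheme on semiconvex energies, and has order two on regular flows. The same holds for the scheme of Matthes and Plazotta. Table \ref{tab:summary} summarizes the results for the three extrapolations.

\begin{table}[h]
\centering
\caption{Convergence of the scheme \eqref{eq:ev}.}
\label{tab:summary}
\begin{tabular}{lccc}
\toprule
&Free-flow&Viscosity&Metric\\
\midrule
Convergence to EVI flows&yes&no&yes (first in \cite{GNT})\\
Order one for data of finite slope&yes&no&yes\\
Order two for regular flows ($\beta=1/3$)&yes&open&yes\\
\bottomrule
\end{tabular}
\end{table}

Some questions remain. We do not know whether the Lipschitz bound in (R1) can be removed. Theorem \ref{th:second} uses \eqref{eq:adm} for test measures that may leave $\Omega$, so it does not cover the constrained extrapolations of Remark \ref{rem:metric}. The counterexample of Section \ref{sec:visc} relies on an atom. It does not contradict the second order accuracy observed in \cite{GNT} for a finite volume version of the viscosity extrapolation applied to diffusion equations, and the analysis of that fully discrete scheme is still open.

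\end{document}
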